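# Normal spanning trees in graphs with few fat ends

Claude

*Autonomous unpublished manuscript*

*Diestel showed that a connected graph has a normal spanning tree if none of its ends is "fat", that is, contains a subdivision of a $K_{\aleph_0}$ whose edges all have uncountable multiplicity. We show that any number of fat ends less than $2^{\aleph_0}$ can be allowed, subject only to the necessary condition that each has countable combined degree. This bound is sharp. We then extend the criterion to all infinite cardinals, and determine which graphs can take the place of $K_{\aleph_0}$ in it.*

## Introduction

Depth-first search equips a finite connected graph $G$ with a rooted spanning tree in whose order any two adjacent vertices of $G$ are comparable. Spanning trees with this property are called *normal*. They exist in all countable connected graphs, but not, for instance, in $K_{\aleph_1}$. One would therefore like conditions that guarantee a normal spanning tree and can be checked without constructing it.

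For a graph $H$, a *fat $TH$* is a graph obtained by giving every edge of $H$ multiplicity $\aleph_1$ and then subdividing. Halin [6] proved that connected graphs without a $TK_{\aleph_0}$ have normal spanning trees, and Diestel [3] showed that it is enough to exclude a fat $TK_{\aleph_0}$. His proof used an excluded minor theorem from [4] that was later found to be incorrect [11]. The criterion itself is true, and Pitz gave new proofs of it in [12, 13].

Call an end of $G$ *fat* if it contains a ray of some fat $TK_{\aleph_0}\subseteq G$. An end lies in the *closure* of a vertex set $U$ if none of its rays can be separated from $U$ by finitely many vertices. In these terms, the characterizations closest to our subject read as follows.

**Theorem 1.** *For a connected graph $G$, each of the following is equivalent to the existence of a normal spanning tree:*

1. *$V(G)$ is a countable union of sets with no end in their closure* (Jung [8]);
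2. *$V(G)$ is a countable union of sets with no fat end in their closure* (Pitz [13]);
3. *no $(\lambda,\lambda^+)$-graph and no $(\theta,S)$-graph is a minor of $G$ with countable branch sets* (Pitz [12]; see also [10, 15]).

A *$(\lambda,\lambda^+)$-graph*, for an infinite cardinal $\lambda$, is a bipartite graph with classes of sizes $\lambda$ and $\lambda^+$ in which all vertices of the larger class have infinite degree. A *$(\theta,S)$-graph* is a graph on a regular uncountable cardinal $\theta$, with a stationary set $S\subseteq\theta$, such that every $\alpha\in S$ is the supremum of an increasing $\omega$-sequence of its neighbours.

Statement 2 localizes Diestel's criterion, but it still asks for sets that keep away from every fat end. A related theorem of Kurkofka, Melcher and Pitz [9] gives a normal spanning tree whenever every end has a whole neighbourhood that is normally spanned. We shall see that, unless the fat ends include a Cantor set, it suffices to count the disjoint rays and the dominating vertices of each of them separately.

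## 1. The results

A *representative* of an end is a ray in it or a vertex that dominates it. An end has *countable combined degree* if every set of disjoint representatives of it is countable. Every graph with a normal spanning tree satisfies the following condition:

$$\text{Every fat end has countable combined degree.}\tag{D}$$

**Theorem 2.** *A connected graph with fewer than $2^{\aleph_0}$ fat ends has a normal spanning tree if and only if it satisfies* (D).

Diestel's criterion is the case of no fat ends. Section 3 gives a connected graph with exactly $2^{\aleph_0}$ fat ends that satisfies (D) but has no normal spanning tree.

If there are more fat ends, what matters is their position in the end space $\Omega(G)$. By a *Cantor set* we mean a subspace homeomorphic to $2^\omega$.

**Theorem 3.** *For every connected graph $G$, the following are equivalent:*

- (i) *$G$ has a normal spanning tree;*
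- (ii) *$G$ satisfies* (D), *and $V(G)$ is a countable union of sets none of which has a Cantor set of fat ends in its closure;*
- (iii) *$G$ satisfies* (D), *and every set of fat ends that have pairwise disjoint representatives is a countable union of discrete subspaces of $\Omega(G)$.*

The implication (ii)→(i) contains the sufficiency of Pitz's condition 2 in Theorem 1. Indeed, that condition implies (D): if an end has uncountably many disjoint representatives, then one of the countably many sets meets infinitely many of them, and so has the end in its closure.

The Cantor sets in Theorem 3 come from a general embedding theorem, which allows graphs of any order in place of $K_{\aleph_0}$. To state it we need two definitions.

An *attached family* in $G$ is a family $(B_i,N_i)_{i\in I}$ in which the $B_i$ are disjoint connected vertex sets and each $N_i$ is a countably infinite set of neighbours of $B_i$ outside $B_i$. It is *free* if the sets $N_i$ have a *transversal*, a choice of distinct elements $x_i\in N_i$. For an infinite cardinal $\kappa$, call $G$ *$\kappa$-free* if every attached family with $|\bigcup_i N_i|<\kappa$ is free.

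Every graph is $\aleph_0$-free. A graph is $\aleph_1$-free if and only if it has no $(\aleph_0,\aleph_1)$-minor with countable branch sets. Graphs with a normal spanning tree are $\kappa$-free for all $\kappa$ (Lemma 6).

A subgraph $K\subseteq G$ is *faithful* if the natural map $\Omega(K)\to\Omega(G)$ is a topological embedding. In particular, distinct ends of $K$ must remain distinct in $G$.

**Theorem 4.** *Let $\kappa$ be an infinite cardinal, and let $H$ be any graph of order at most $\kappa$ that has a normal spanning tree. Let $G$ be a connected $\kappa$-free graph.*

- (i) *If $G$ contains no fat $TH$, then $G$ has a normal spanning tree.*
- (ii) *If $G$ satisfies* (D) *and contains no faithful fat $TH$, then $G$ has a normal spanning tree.*

Diestel's criterion is (i) with $\kappa=\aleph_0$ and $H=K_{\aleph_0}$. For $\kappa=\aleph_1$, part (i) shows that a connected graph without a normal spanning tree has an $(\aleph_0,\aleph_1)$-minor or contains subdivisions of *all* graphs of order at most $\aleph_1$ that do have one. Applied to the comparability graph of the tree $\kappa^{<\omega}$, part (ii) shows that a connected $\kappa$-free graph satisfying (D) has a normal spanning tree unless its fat ends include a copy of $\kappa^\omega$, where $\kappa$ is discrete.

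No other graphs $H$ can be used:

**Theorem 5.** *Let $\kappa$ be an infinite cardinal such that some connected $\kappa$-free graph is not $\kappa^+$-free; this holds for $\aleph_0$ and for $\aleph_1$. Let $H$ be a connected graph that has order greater than $\kappa$ or has no normal spanning tree. Then some connected $\kappa$-free graph satisfying* (D) *has neither a fat $TH$ nor a normal spanning tree.*

For any $\kappa$ not covered by Theorem 5, Theorem 4 is superseded by its own case $\kappa^+$.

All our results are theorems of ZFC. Graph terminology follows [2]. The facts we use about stationary sets, including Fodor's lemma and Solovay's splitting theorem, are in [7, Chapter 8].

## 2. The proof

Theorem 1 will provide, in any connected graph without a normal spanning tree, a family of fat ends indexed by a stationary set. Our main task is to split this family into $\kappa$ stationary parts that live in disjoint regions of the graph. Repeating the splitting along a normal spanning tree of $H$ then yields a faithful fat $TH$.

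A *region* of $G$ is a non-empty connected vertex set $D$ whose neighbourhood $N(D)$ is finite. An end *lives in* $D$ if its rays have tails in $D$. The sets $\Omega(D)$ of ends living in a region $D$ form a basis of $\Omega(G)$. An end lies in the closure of $U$ if and only if every region in which it lives meets $U$.

For finite $Z\subseteq V(G)$, let $C(Z,\varepsilon)$ be the vertex set of the component of $G-Z$ in which the end $\varepsilon$ lives. A vertex $v$ *dominates* $\varepsilon$ if $v\in C(Z,\varepsilon)$ whenever $v\notin Z$. Taking $Z=N(D)$ gives:

$$\text{If a region }D\text{ contains a vertex that dominates }\varepsilon,\text{ then }\varepsilon\text{ lives in }D.\tag{1}$$

Call a vertex set $N$ *inseparable* if any two of its vertices are joined by infinitely many independent paths. Suppose $N$ is infinite and inseparable. Then for every finite $Z$ the set $N\setminus Z$ lies in one component of $G-Z$, and we can greedily construct a ray that meets $N$ infinitely often. All such rays belong to the same end $\varepsilon(N)$. This end is dominated by every vertex of $N$, and it is the only end in the closure of $N$.

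Suppose, in addition, that $N$ is countable and any two of its vertices are joined by uncountably many independent paths. Choosing paths one at a time, in $\omega_1$ steps, we obtain a fat $TK_{\aleph_0}$ with $N$ as its set of branch vertices. In this case $\varepsilon(N)$ is fat.

We use the following standard properties of a normal spanning tree $T$ [2, §§1.5 and 8.2]. Write $\lceil t\rceil$ and $\lfloor t\rfloor$ for the down-closure and the up-closure of a vertex $t$.

- Every non-empty connected vertex set has a least element.
- Each $\lfloor t\rfloor$ is a region, with neighbourhood in $\lceil t\rceil$.
- Every end $\varepsilon$ contains exactly one *normal ray* $R_\varepsilon$, a ray in $T$ starting at the root. It lives in $\lfloor t\rfloor$ if and only if $t\in R_\varepsilon$.
- The sets $\Omega(\lfloor t\rfloor)$ form a basis of the end space.

**Lemma 6.** *If $G$ has a normal spanning tree, then every attached family in $G$ is free. Moreover, every representative of an end $\varepsilon$ meets $R_\varepsilon$. In particular, $G$ satisfies* (D).

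**Proof.** Let $(B_i,N_i)_{i\in I}$ be an attached family, and let $m_i$ be the least element of $B_i$. The set $N_i':=N_i\setminus\lceil m_i\rceil$ is infinite and lies above $m_i$. Since the $m_i$ are distinct, each vertex lies in only finitely many $N_i'$. Hence each $N_i'$ meets only countably many others, and the intersection graph of these sets has countable components. We find a transversal greedily in each component.

A representative of $\varepsilon$ that avoids $R_\varepsilon$ avoids $N(\lfloor t\rfloor)$ for every $t\in R_\varepsilon$. It therefore lies in all these sets $\lfloor t\rfloor$. But their intersection is empty. ∎

Adapting a term from [1], we define a *ladder of length $\theta$* as an attached family $(B_\alpha,N_\alpha)_{\alpha\in S}$ together with a sequence $(v_\xi)_{\xi<\theta}$ of not necessarily distinct vertices, such that

- $\theta$ is a regular uncountable cardinal and $S\subseteq\theta$ is stationary;
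- $N_\alpha\subseteq\{v_\xi\mid\xi<\alpha\}$ for every $\alpha\in S$.

A ladder remains a ladder when $S$ is replaced with a stationary subset. Fodor's lemma gives:

$$\begin{gathered}\text{If }S'\subseteq S\text{ is stationary and }x_\alpha\in N_\alpha\text{ for all }\alpha\in S',\\ \text{then }\alpha\mapsto x_\alpha\text{ is constant on a stationary subset of }S'.\end{gathered}\tag{2}$$

Thus a ladder is never free. As $|\bigcup_\alpha N_\alpha|\le\theta$, this implies:

$$\text{Every ladder in a }\kappa\text{-free graph has length at least }\kappa.\tag{3}$$

**Lemma 7.** *Every connected graph $G$ without a normal spanning tree has a ladder such that, for all $\alpha\in S$, the set $N_\alpha$ is inseparable, the end $\varepsilon_\alpha:=\varepsilon(N_\alpha)$ is fat, and $G[B_\alpha]$ contains a representative of $\varepsilon_\alpha$. If $G$ satisfies* (D), *the ladder can be chosen so that the $\varepsilon_\alpha$ are distinct.*

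**Proof.** By Theorem 1, $G$ has a $(\lambda,\lambda^+)$-minor or a $(\theta,S)$-minor with countable branch sets.

In the first case put $\theta:=\lambda^+$ and $S:=\theta\setminus\lambda$. Let the $B_\alpha$ be the branch sets of the larger class. Choose the $v_\xi$ so that those with $\xi<\lambda$ cover the branch sets of the smaller class.

In the second case list the branch set of each $\xi<\theta$ as $\{v_{\omega\cdot\xi+n}\mid n<\omega\}$. Intersect $S$ with the club of all $\alpha$ satisfying $\omega\cdot\alpha=\alpha$, and let $B_\alpha$ be the branch set of $\alpha$.

In both cases $B_\alpha$ has infinitely many neighbours $v_\xi$ with $\xi<\alpha$, so we obtain a ladder.

Suppose that, for stationarily many $\alpha$, some two vertices of $N_\alpha$ are not joined by uncountably many independent paths. Applying (2) twice, we find one such pair $x,y$ that lies in uncountably many $N_\alpha$. The corresponding sets $B_\alpha$ provide uncountably many independent $x$–$y$ paths, a contradiction. After deleting a non-stationary set from $S$, we may thus assume that every $N_\alpha$ is inseparable and every $\varepsilon_\alpha$ is fat.

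Next, add to $G[B_\alpha]$ each vertex of $N_\alpha$ with just one of its edges to $B_\alpha$. By the star-comb lemma [2, Lemma 8.2.2], the resulting graph contains a subdivided infinite star with its leaves in $N_\alpha$, or a comb with its teeth in $N_\alpha$. The centre of the star, or a tail of the spine of the comb, lies in $G[B_\alpha]$ and represents $\varepsilon_\alpha$.

If (D) holds, it follows that each end equals $\varepsilon_\alpha$ for only countably many $\alpha$. Then $S$ is a countable union of sets on which $\alpha\mapsto\varepsilon_\alpha$ is injective, and one of these is stationary. ∎

For Lemmas 8–11, fix a connected graph $G$ and a ladder in $G$ with the properties listed in the first sentence of Lemma 7. Given a stationary set $S'\subseteq S$ and a region $D$, put

$$S'[D]:=\{\alpha\in S'\mid \varepsilon_\alpha\text{ lives in }D\}.$$

Call $D$ *large for $S'$* if $S'[D]$ is stationary. Call $\alpha\in S'$ *typical for $S'$* if every region in which $\varepsilon_\alpha$ lives is large for $S'$.

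**Lemma 8.** *For every stationary $S'\subseteq S$, the elements of $S'$ that are not typical for $S'$ form a non-stationary set.*

**Proof.** Suppose not. For each such $\alpha$, choose a region $D_\alpha$ in which $\varepsilon_\alpha$ lives and which is not large. All but finitely many vertices of $N_\alpha$ lie in $D_\alpha$; let $x_\alpha$ be one of them. By (2), $x_\alpha$ is the same vertex $x$ for all $\alpha$ in some stationary set $S''\subseteq S'$.

Fix $\alpha\in S''$. The vertex $x\in D_\alpha$ dominates $\varepsilon_\beta$ for every $\beta\in S''$. Hence $S''\subseteq S'[D_\alpha]$ by (1), and $D_\alpha$ is large after all. ∎

The next proof starts with a closure argument that goes back to Robertson, Seymour and Thomas [14]. It was applied to normal trees in [10, 13].

**Lemma 9.** *Suppose that $G$ is $\kappa$-free and the $\varepsilon_\alpha$ are distinct. If $X\subseteq V(G)$ and $|X|<\kappa$, then fewer than $\theta$ of the $\varepsilon_\alpha$ lie in the closure of $X$.*

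**Proof.** Finite sets have no ends in their closure, so let $X$ be infinite. For any two vertices of $X$ that are not joined by infinitely many independent paths, choose a maximal set of independent paths between them, and add the finitely many vertices of these paths to $X$. Repeating this $\omega$ times yields a set $Y\supseteq X$ with $|Y|=|X|$. By the maximality of the chosen sets of paths, $N(C)$ is inseparable for every component $C$ of $G-Y$.

Let $J$ be the set of all $\alpha\in S$ such that $B_\alpha$ avoids $Y$ and $\varepsilon_\alpha$ lies in the closure of $Y$. For $\alpha\in J$, let $C_\alpha$ be the vertex set of the component of $G-Y$ containing $B_\alpha$.

Any region in which $\varepsilon_\alpha$ lives meets both $Y$ and $N_\alpha\subseteq C_\alpha\cup N(C_\alpha)$. Being connected, it meets $N(C_\alpha)$. Thus $\varepsilon_\alpha$ lies in the closure of $N(C_\alpha)$. This set is therefore infinite, and $\varepsilon_\alpha=\varepsilon(N(C_\alpha))$.

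Since the $\varepsilon_\alpha$ are distinct, so are the $C_\alpha$. Together with countably infinite subsets of their neighbourhoods, they form an attached family. As $|Y|<\kappa$, this family is free, whence $|J|\le|Y|$. Finally, at most $|Y|$ of the sets $B_\alpha$ meet $Y$, and $|Y|<\kappa\le\theta$ by (3). ∎

We can now split the ladder.

**Lemma 10.** *Suppose that $G$ is $\kappa$-free and the $\varepsilon_\alpha$ are distinct. Let $S'\subseteq S$ be stationary. Then every region that is large for $S'$ includes $\kappa$ disjoint regions that are large for $S'$.*

**Proof.** The words "large" and "typical" refer to $S'$ throughout. We show, for every infinite cardinal $\mu\le\kappa$, that every large region $D$ includes $\mu$ disjoint large regions.

First let $\mu=\aleph_0$. By Lemma 8 there are distinct typical $\alpha,\beta\in S'[D]$. Choose a finite set $Z\supseteq N(D)$ with $C(Z,\varepsilon_\alpha)\ne C(Z,\varepsilon_\beta)$. These two sets are disjoint large regions in $D$. We keep one, split the other in the same way, and continue.

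Now let $\mu$ be regular and uncountable. For $i<\mu$ we define sets $X_i$ of size less than $\mu$ and large regions $D_i\subseteq D\setminus X_i$. Start with $X_0:=N(D)$, and take unions of the earlier $X_i$ at limits. Given $X_i$, Lemmas 8 and 9 provide a typical $\alpha\in S'[D]$ such that $\varepsilon_\alpha$ is not in the closure of $X_i$. So $\varepsilon_\alpha$ lives in a region $D_i$ that avoids $X_i$. This region is large. It meets $D$ and avoids $N(D)$, so it lies in $D$. Pick $d_i\in D_i$, and put

$$X_{i+1}:=X_i\cup N(D_i)\cup\{d_i\}.$$

For $i<j$ the region $D_j$ avoids $N(D_i)$. Therefore

$$D_j\subseteq D_i\quad\text{or}\quad D_j\cap D_i=\emptyset\qquad\text{whenever }i<j.\tag{4}$$

For every limit $i<\mu$, the finite set $N(D_i)\cap X_i$ lies in some $X_j$ with $j<i$. Each $X_j$ has fewer than $\mu$ finite subsets. By Fodor's lemma, there are thus a set $I\subseteq\mu$ of size $\mu$ and a finite set $Z$ such that $N(D_i)\cap X_i=Z$ for all $i\in I$. The sets $N(D_i)\setminus Z$ with $i\in I$ are disjoint, because $N(D_i)\setminus Z\subseteq X_{i+1}\setminus X_i$.

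For $j\in I$, let

$$I_j:=\{i\in I\mid i<j\text{ and }D_j\subseteq D_i\}.$$

We claim that $I_j$ is finite. If it is non-empty, let $k$ be its least element, and let $P$ be a $d_k$–$d_j$ path in $G[D_k]$. Then $P$ avoids $Z\subseteq N(D_k)$. For every other $i\in I_j$ we have $d_j\in D_i$, while $d_k\notin D_i$ since $d_k\in X_i$. So $P$ meets $N(D_i)\setminus Z$. As these sets are disjoint and $P$ is finite, the claim follows.

If $i\in I_j$, then $I_i\subsetneq I_j$. By (4), regions $D_j$ with the same value of $|I_j|$ are therefore disjoint. Some value occurs for $\mu$ indices $j\in I$, which completes this case.

Finally, let $\mu$ be singular, the supremum of infinite regular cardinals $\mu_i<\mu$ for $i<\operatorname{cf}\mu$. By the cases already treated, we can choose $\operatorname{cf}\mu$ disjoint large regions in $D$, and then $\mu_i$ disjoint large regions in the $i$th of them. ∎

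In [3] and in [12, §6], the branch vertices of a fat $TK_{\aleph_0}$ are chosen one by one while a supply of connecting sets is thinned out. We do this along all the branches of a tree at once, and use Lemma 10 to keep the branches apart.

**Lemma 11.** *Suppose that $G$ is $\kappa$-free, and let $H$ be a graph of order at most $\kappa$ with a normal spanning tree $T$. Then $G$ contains a fat $TH$, say $K$, with the following properties.*

- (a) *If the $\varepsilon_\alpha$ are distinct, then $K$ is faithful.*
- (b) *If $U\subseteq V(G)$ meets every $B_\alpha$, then every end of $G$ containing a ray of $K$ lies in the closure of $U$.*

**Proof.** For every $t\in T$ we shall choose a branch vertex $a_t$, a stationary set $S_t\subseteq S$ and a region $D_t$ of $G$ such that

- $a_t\in D_t\cap N_\alpha$ for all $\alpha\in S_t$;
- $S_t\subseteq S_s$ and $D_t\subseteq D_s$ whenever $s<t$.

We must also choose a path for each of the $\aleph_1$ copies of each edge of $H$.

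Call the vertices of $H$ and these edge copies *tasks*. We well-order the tasks so that each vertex follows the vertices below it in $T$, and each edge copy follows its endvertices. If $\kappa=\aleph_0$, list the vertices first, in order type at most $\omega$, and then the edge copies, in order type at most $\omega_1$. If $\kappa>\aleph_0$, start from any list of type at most $\kappa$, and insert before each task those of its finitely many prerequisites that have not yet appeared. In both cases each vertex is preceded by fewer than $\kappa$ tasks. By (3), each edge copy is preceded by fewer than $\theta$ tasks.

Each task will use finitely many vertices of $G$. At any stage, let $A$ be the set of vertices used so far. For the root $r$ of $T$, put $D_r:=V(G)$.

Suppose the current task is a vertex $t$, so that $|A|<\kappa$. Let $S':=S$ if $t=r$, and otherwise let $S':=S_s$ for the parent $s$ of $t$. The region $D_t$ will already have been chosen large for $S'$.

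For each $\alpha\in S'[D_t]$ the set $N_\alpha\cap D_t$ is infinite. Those pairs $(B_\alpha,N_\alpha\cap D_t)$ for which this set lies in $A$ form an attached family, which is free. So there are at most $|A|<\theta$ of them. For all other $\alpha\in S'[D_t]$, pick $x_\alpha\in(N_\alpha\cap D_t)\setminus A$. By (2), $x_\alpha$ has a constant value $a_t$ on a stationary set $S_t\subseteq S'[D_t]$.

The region $D_t$ is large for $S_t$. If the $\varepsilon_\alpha$ are distinct, use Lemma 10 to assign to the children $u$ of $t$ disjoint regions $D_u\subseteq D_t$ that are large for $S_t$. Otherwise put $D_u:=D_t$ for all these $u$.

Now suppose the current task is a copy of an edge $st$. Since $T$ is normal, we may assume that $s<t$. As $|A|<\theta$, there is an $\alpha\in S_t$ with $B_\alpha\cap A=\emptyset$. Both $a_s$ and $a_t$ lie in $N_\alpha$, and we join them by a path whose interior is a non-empty subset of $B_\alpha$.

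This completes the construction of $K$.

Multiplying and subdividing edges does not change the end space of a graph. So the ends of $K$ correspond to the normal rays $R$ of $T$, and the sets $O_t:=\{R\mid t\in R\}$ form a basis of $\Omega(K)$. The natural map $\varphi\colon\Omega(K)\to\Omega(G)$ is continuous, as it is for every subgraph. It sends $R$ to the end

$$\varphi(R)=\varepsilon(\{a_t\mid t\in R\}),$$

which is dominated by every $a_t$ with $t\in R$.

(a) If $t\in R$, then $\varphi(R)$ lives in $D_t$ by (1). If $t\notin R$, then $R$ contains a vertex $t'$ incomparable with $t$. By construction $D_{t'}\cap D_t=\emptyset$, so $\varphi(R)$ does not live in $D_t$. Thus $\varphi^{-1}(\Omega(D_t))=O_t$ for every $t$. It follows that $\varphi$ is injective and maps open sets to relatively open subsets of its image. Hence $K$ is faithful.

(b) Let $\varphi(R)$ live in a region $D$. Choose $t\in R$ with $a_t\notin N(D)$; then $a_t\in D$. Choose $\alpha\in S_t$ so that $B_\alpha$ avoids $N(D)$. Since $a_t$ is a neighbour of $B_\alpha$, we have $B_\alpha\subseteq D$. So $D$ meets $U$. ∎

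**Proof of Theorem 4.** Suppose that $G$ has no normal spanning tree. By Lemmas 7 and 11 it contains a fat $TH$. If $G$ satisfies (D), we can choose the $\varepsilon_\alpha$ distinct, and this fat $TH$ is then faithful. ∎

**Proof of Theorem 3.** Assume (i), and let $T$ be a normal spanning tree of $G$. Then (D) holds by Lemma 6. The levels of $T$ have no ends in their closure, which gives (ii).

For (iii), let $\Psi$ be a set of ends with disjoint representatives. By Lemma 6 there are distinct vertices $t_\varepsilon\in R_\varepsilon$ for $\varepsilon\in\Psi$. Let $\Psi_n$ consist of those $\varepsilon\in\Psi$ for which $t_\varepsilon$ has height $n$. Each $\varepsilon\in\Psi_n$ is the only element of $\Psi_n$ living in $\lfloor t_\varepsilon\rfloor$. So the sets $\Psi_n$ are discrete.

Conversely, suppose that $G$ satisfies (D) but has no normal spanning tree. Take a ladder as in Lemma 7, with distinct ends $\varepsilon_\alpha$. We show that (ii) and (iii) both fail.

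Let $V(G)=\bigcup_{n<\omega}U_n$. Passing to a stationary subset of $S$, we may assume that one set $U_n$ meets every $B_\alpha$. Let $H$ be the comparability graph of the infinite binary tree. This tree is a normal spanning tree of $H$, the space $\Omega(H)$ is a Cantor set, and every normal ray spans a $K_{\aleph_0}$ in $H$. Since every graph is $\aleph_0$-free, Lemma 11 applies with $\kappa=\aleph_0$. It yields a Cantor set of fat ends in the closure of $U_n$. Thus (ii) fails.

The fat ends $\varepsilon_\alpha$ have disjoint representatives. If (iii) held, then $\{\varepsilon_\alpha\mid\alpha\in S'\}$ would be discrete for some stationary $S'\subseteq S$. But by Lemma 8 some $\alpha$ is typical for $S'$, and then $\varepsilon_\alpha$ is not isolated in this set. ∎

**Proof of Theorem 2.** Fewer than $2^{\aleph_0}$ ends cannot include a Cantor set. So the result follows from Theorem 3 (i)↔(ii), with $V(G)$ covered by a single set. ∎

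## 3. The examples

Our examples are trees with tops, of the kind studied by Diestel and Leader [4] and by Pitz [11]. We shall tell two of them apart by disjoint stationary sets. This device, like the term "$\kappa$-free", is borrowed from the theory of almost free groups and set systems [5].

Let $\kappa$ be an infinite cardinal, and let $\mathcal L=(L_i)_{i\in I}$ be a family of countably infinite subsets of $\kappa$. Fix bijections $f_i\colon\omega\to L_i$. Extend the tree $\kappa^{<\omega}$ of finite sequences by adding, for each $i$, a new maximal point $b_i$ above precisely the finite initial segments of $f_i$. These points are the *tops*. Let $G=G(\mathcal L)$ be the comparability graph of the resulting order. It is connected, since the empty sequence is adjacent to all other vertices.

For $A\subseteq\kappa$, let $G_A$ be the subgraph induced by $A^{<\omega}$ and the tops $b_i$ with $L_i\subseteq A$. The components of $G-G_A$ are spanned by the up-closures of the minimal elements of $\kappa^{<\omega}\setminus A^{<\omega}$. Hence:

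$$\text{The neighbourhood of every component of }G-G_A\text{ is finite and complete.}\tag{5}$$

Call $\mathcal L$ *admissible* if no set occurs in it uncountably often and every subfamily whose union has size less than $\kappa$ has a transversal. For uncountable $\kappa$, the second condition implies the first.

**Lemma 12.** *If $\mathcal L$ is admissible, then $G=G(\mathcal L)$ is $\kappa$-free and all its ends have countable combined degree.*

**Proof.** For each $t\in\kappa^{<\omega}$ the set $\lfloor t\rfloor$ is a region. Deleting $t$ from it leaves the up-closures of the children of $t$ as components. So for every end $\varepsilon$ there is an $f\in\kappa^\omega$ such that $\varepsilon$ lives in $\lfloor f{\restriction}n\rfloor$ for all $n$. A representative of $\varepsilon$ that avoids all the vertices $f{\restriction}n$ lies in all these regions, and so consists of tops $b_i$ with $f_i=f$. Thus one countable set meets every representative of $\varepsilon$, and $\varepsilon$ has countable combined degree.

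To show that $G$ is $\kappa$-free, we may assume that $\kappa>\aleph_0$. Let $(B_j,N_j)_{j\in J}$ be an attached family with $|\bigcup_jN_j|<\kappa$. Choose an infinite set $A\subseteq\kappa$ with $|A|<\kappa$ such that $G_A$ contains every $N_j$.

We claim that $G_A$ has a normal spanning tree. Take a transversal $(x_i)$ of the sets $L_i\subseteq A$, and let $t_i$ be the initial segment of $f_i$ that ends in $x_i$. The $t_i$ are distinct. Let $U_n$ consist of the sequences in $A^n$ and the tops $b_i$ of $G_A$ with $t_i\in A^n$. As above, every end of $G_A$ lives in the up-closure of some $t\in A^n$, and this up-closure contains at most two vertices of $U_n$. So no end of $G_A$ lies in the closure of $U_n$. The $U_n$ cover $G_A$, and the claim follows from Jung's part of Theorem 1.

By (5), no $B_j$ lies inside a component of $G-G_A$. Again by (5), the non-empty sets $B_j\cap V(G_A)$ are connected and still have all the vertices of $N_j$ as neighbours. Applying Lemma 6 in $G_A$, we obtain a transversal of the $N_j$. ∎

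Let $\kappa=\aleph_0$, and let $\mathcal L$ consist of $\aleph_1$ distinct infinite subsets of $\omega$. Then $G(\mathcal L)$ satisfies (D). The neighbourhoods of its tops have no transversal, so it has no normal spanning tree by Lemma 6. Having $\aleph_1$ vertices, it has at most $2^{\aleph_0}$ ends. By Theorem 2 it thus has exactly $2^{\aleph_0}$ fat ends, and the bound in that theorem is sharp.

Next let $\kappa$ be regular and uncountable, and let $S\subseteq\kappa$ be a stationary set of limit ordinals. Suppose that $\mathcal L=(L_\alpha)_{\alpha\in S}$, where each $L_\alpha$ is a cofinal subset of $\alpha$. Then

$$G(\mathcal L)\text{ is not }\kappa^+\text{-free, and hence has no normal spanning tree.}\tag{6}$$

Indeed, any neighbour $x_\alpha$ of $b_\alpha$ lies in $\beta^{<\omega}$ for some $\beta<\alpha$. By Fodor's lemma the same $\beta$ serves for $\kappa$ indices $\alpha$, so the $x_\alpha$ cannot be distinct.

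We need one more observation. Suppose that a graph $G$ contains a fat $TH$, and identify its branch vertices with the vertices of $H$. Then

$$\begin{gathered}\text{every attached family }(B_i,N_i)_{i\in I}\text{ in }H\\ \text{gives an attached family }(B_i',N_i)_{i\in I}\text{ in }G.\end{gathered}\tag{7}$$

To obtain $B_i'$, add to $B_i$ the inner vertices of one subdivided copy of each edge of $H$ that lies inside $B_i$ or joins $B_i$ to $N_i$. An edge of $H$ is needed for at most two indices $i$, and for these we use different copies. In particular, if $G$ is $\kappa$-free then so is $H$.

**Proof of Theorem 5.** The assumption on $\kappa$ holds for $\aleph_0$, as $K_{\aleph_0,\aleph_1}$ shows. For $\kappa=\aleph_1$, let $L_\alpha:=\alpha$ for all countable limit ordinals $\alpha>0$. A subfamily with countable union is countable, so this family is admissible. The assumption now follows from Lemma 12 and (6).

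Let $\kappa$ be as in the theorem. Suppose that $H$ is connected, and that every connected $\kappa$-free graph satisfying (D) but having no normal spanning tree contains a fat $TH$. We must show that $|H|\le\kappa$ and that $H$ has a normal spanning tree. We may assume that $|H|>1$.

*Case 1: every connected $\kappa$-free graph of order at most $\kappa$ has a normal spanning tree.*

We first find an admissible family $\mathcal L$ with more than $\kappa$ members. For $\kappa=\aleph_0$ we have already seen one. For $\kappa>\aleph_0$, take a connected $\kappa$-free graph with an attached family $(B_i,N_i)_{i\in I}$ that is not free and satisfies $|\bigcup_iN_i|\le\kappa$. We may shrink the $B_i$ to countable sets. If $|I|\le\kappa$, the family lies in a connected subgraph of order at most $\kappa$. That subgraph is $\kappa$-free and so has a normal spanning tree, contrary to Lemma 6. Hence $|I|>\kappa$. Identifying $\bigcup_iN_i$ with a subset of $\kappa$, we can take $\mathcal L:=(N_i)_{i\in I}$.

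The graph $G(\mathcal L)$ has more than $\kappa$ tops, so their neighbourhoods have no transversal. By Lemmas 6 and 12 and our assumption on $H$, it contains a fat $TH$. The branch vertices of this fat $TH$ have uncountable degree, so they are not tops. Thus $|H|\le\kappa$. By (7), $H$ is $\kappa$-free, and it therefore has a normal spanning tree.

*Case 2: some connected $\kappa$-free graph of order at most $\kappa$ has no normal spanning tree.*

By Lemma 7 this graph has a ladder $(B_\alpha,N_\alpha)_{\alpha\in S}$, with sequence $(v_\xi)$. Its length is at least $\kappa$ by (3), and at most $\kappa$ because the $B_\alpha$ are disjoint. So $\kappa$ is regular and uncountable. Replacing each vertex $v\in N_\alpha$ with the least $\xi$ such that $v=v_\xi$, we obtain an admissible family of sets $L_\alpha\subseteq\alpha$.

The set of all $\alpha\in S$ with $\sup L_\alpha<\alpha$ is not stationary. Otherwise, by Fodor's lemma, $\kappa$ of the sets $L_\alpha$ would lie in one bounded subset of $\kappa$, and they would have no transversal. We may thus assume that every $\alpha\in S$ is a limit ordinal in which $L_\alpha$ is cofinal.

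Split $S$ into disjoint stationary sets $S_1$ and $S_2$, and put $G^k:=G((L_\alpha)_{\alpha\in S_k})$ for $k=1,2$. By Lemma 12 and (6), both graphs contain a fat $TH$. Hence $|H|\le\kappa$, and $H$ is $\kappa$-free by (7).

Suppose that $H$ has no normal spanning tree. As before, it has a ladder of length $\kappa$, say $(Q_\gamma,M_\gamma)_{\gamma\in S^*}$ with sequence $(w_\xi)_{\xi<\kappa}$.

Fix $k$, and use (7) to turn this ladder into a ladder $(Q_\gamma',M_\gamma)_{\gamma\in S^*}$ in $G^k$. For $\gamma<\kappa$, put

$$W_\gamma:=\gamma^{<\omega}\cup\{b_\alpha\mid\alpha\in S_k,\ \alpha<\gamma\}.$$

These sets have size less than $\kappa$, increase continuously, and cover $V(G^k)$. As the $Q_\beta'$ are disjoint, there is a club $C_k\subseteq\kappa$ such that, for every $\gamma\in C_k$,

- $w_\xi\in W_\gamma$ for all $\xi<\gamma$;
- $W_\gamma$ meets $Q_\beta'$ only if $\beta<\gamma$.

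Let $\gamma\in C_k\cap S^*$. Then $Q_\gamma'$ avoids $W_\gamma$, while $M_\gamma\subseteq W_\gamma$. So some component of $G^k-W_\gamma$ has infinitely many neighbours. If $\gamma\notin S_k$, however, then $W_\gamma$ is the vertex set of $G^k_\gamma$, because $L_\alpha\subseteq\gamma$ if and only if $\alpha\le\gamma$. This would contradict (5).

Thus $C_k\cap S^*\subseteq S_k$ for both $k$. The non-empty set $C_1\cap C_2\cap S^*$ then lies in $S_1\cap S_2=\emptyset$, a contradiction. So $H$ has a normal spanning tree. ∎

## References

[1] N. Bowler, J. Carmesin, P. Komjáth & C. Reiher, The colouring number of infinite graphs, *Combinatorica* **39** (2019), 1225–1235.

[2] R. Diestel, *Graph Theory* (5th edition), Springer, 2017.

[3] R. Diestel, A simple existence criterion for normal spanning trees, *Electron. J. Comb.* **23** (2016), P2.33. arXiv:1202.4399.

[4] R. Diestel & I. Leader, Normal spanning trees, Aronszajn trees and excluded minors, *J. Lond. Math. Soc.* **63** (2001), 16–32.

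[5] P.C. Eklof & A.H. Mekler, *Almost Free Modules* (revised edition), North-Holland, 2002.

[6] R. Halin, Simplicial decompositions of infinite graphs, *Ann. Discrete Math.* **3** (1978), 93–109.

[7] T. Jech, *Set Theory* (3rd edition), Springer, 2003.

[8] H.A. Jung, Wurzelbäume und unendliche Wege in Graphen, *Math. Nachr.* **41** (1969), 1–22.

[9] J. Kurkofka, R. Melcher & M. Pitz, Approximating infinite graphs by normal trees, *J. Comb. Theory B* **148** (2021), 173–183.

[10] N. Lorenz & M. Pitz, Obstructions for normally spanned sets of vertices, arXiv:2510.04367 (2025).

[11] M. Pitz, A new obstruction for normal spanning trees, *Bull. Lond. Math. Soc.* **53** (2021). arXiv:2005.04150.

[12] M. Pitz, Proof of Halin's normal spanning tree conjecture, *Isr. J. Math.* **246** (2021), 353–370.

[13] M. Pitz, Quickly proving Diestel's normal spanning tree criterion, *Electron. J. Comb.* **28** (2021). arXiv:2006.02994.

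[14] N. Robertson, P.D. Seymour & R. Thomas, Excluding subdivisions of infinite cliques, *Trans. Amer. Math. Soc.* **332** (1992), 211–223.

[15] J. Wojciechowski, Augmentation lemma for Halin's conjecture, arXiv:2603.25513 (2026).
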